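\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
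\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Scaling Limit of UST on Random Weighted Graphs]{Scaling Limit of Uniform Spanning Trees on Random Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We put i.i.d.\ positive weights, of arbitrary law, on the edges of an $n$-vertex graph with bounded degrees and spectral dimension larger than four. Bounded degree expanders and boxes of $\Z^d$, $d\geq5$, are examples. We prove that the uniform spanning tree (UST) has diameter of order $\sqrt n$, with no logarithmic correction, and that for almost every realisation of the weights the rescaled tree converges to the continuum random tree in the Gromov--Hausdorff--Prohorov topology. The scaling constant is deterministic, and we express it through the wired spanning forest. This answers questions of Makowiec, Salvi and Sun.
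\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Results}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, and attach a weight $w_e>0$ to each edge. The \emph{uniform spanning tree} (UST) of $(G,w)$ is the random spanning tree $\cT$ for which $\bP^w(\cT=T)$ is proportional to $\prod_{e\in T}w_e$. We view it as a metric measure space, with its graph distance $d_\cT$ and the uniform probability measure $\nu$ on $V$. General background can be found in \cite{LP16}.

\smallskip

For constant weights, the UST of a high-dimensional graph is well understood. On the complete graph it converges, after rescaling by $\sqrt n$, to Aldous' \emph{continuum random tree} (CRT) \cite{Ald91,Ald93}. Peres and Revelle \cite{PR05} obtained the same finite-dimensional limits for vertex-transitive graphs under mixing and escape conditions, and Archer, Nachmias and Shalev \cite{ANS24} upgraded this to the Gromov--Hausdorff--Prohorov (GHP) topology. Dense graphs are treated in \cite{AS24}. Without transitivity, Michaeli, Nachmias and Shalev \cite{MNS21} proved under similar conditions that the diameter is of order $\sqrt n$.

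\smallskip

Now let the weights be i.i.d.\ with a law $\mu$ on $(0,\infty)$. We write $\P$ and $\E$ for their law and expectation, and $\widehat\P=\E\bP^w$ for the averaged law. This model was introduced by Makowiec, Salvi and Sun \cite{MSS23}. For bounded degree expanders and for boxes of $\Z^d$ with $d\geq5$, they showed that $\diam(\cT)$ is within a factor $C(\eps^{-1}\log n)^{C}$ of $\sqrt n$ with $\widehat\P$-probability at least $1-\eps$. They asked whether the logarithms can be removed for every $\mu$, and whether the tree converges to the CRT under the averaged or the quenched law. They also raised the problem of treating all bounded degree graphs of isoperimetric dimension larger than four \cite[Section 6.2]{MSS23}. Subsequent work \cite{MSS24,Kus24,DM25} concerns disorder whose strength grows with $n$, mostly on the complete graph; see also the thesis \cite{Mak25}. Cai \cite{Cai26} recently proved a lower bound of order $\sqrt n$ on the mean distance in the UST of any transitive weighted graph, but random weights destroy transitivity. We know of no earlier improvement of the bounds in \cite{MSS23}.

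\smallskip

We settle all three problems. Our only assumption, besides bounded degrees, concerns the heat kernel of the \emph{unweighted} graph. Let $L_G$ be the combinatorial Laplacian and $p^G_t=\e^{-tL_G}$. We write $G\in\cG(\Delta,d,D)$ if $G$ has maximum degree at most $\Delta$ and
\begin{equation}\label{eq:HK}
p_t^G(x,x)-\frac1n\leq D\,t^{-d/2}\qquad\text{for all }x\in V,\ t>0.
\end{equation}
With $d>4$, this covers bounded degree expanders, boxes and tori of dimension at least five, and the graphs of \cite[Section 6.2]{MSS23}; see Section \ref{S:other}. We normalise the CRT so that it is coded by twice the standard Brownian excursion.

\begin{theorem}\label{T:main}
Fix $\Delta,D<\infty$, $d>4$ and any probability measure $\mu$ on $(0,\infty)$. There are constants $0<c_1<c_2<\infty$ depending on these data, a constant $\gamma=\gamma(d)>0$, and deterministic numbers $\beta(G,\mu)\in[c_1,c_2]$ such that the following hold.
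\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item For every $G\in\cG(\Delta,d,D)$ with $n\geq2$ vertices and every $\eps\in(n^{-\gamma},1)$,
\begin{equation}\label{eq:diam}
\widehat\P\Big(c_1\sqrt{\frac{n}{\log(2/\eps)}}\leq\diam(\cT)\leq c_2\sqrt{n\log(2/\eps)}\Big)\geq1-\eps.
\end{equation}
\item Let $G_j\in\cG(\Delta,d,D)$ have $n_j$ vertices, with $n_1<n_2<\cdots$, and let $w_j$ be i.i.d.\ weights on $G_j$ with law $\mu$, coupled in any way for different $j$. For almost every realisation of the weights, the law of
\[
\Big(\cT,\ \frac{d_\cT}{\beta(G_j,\mu)\sqrt{n_j}},\ \nu\Big)
\]
under $\bP^{w_j}$ converges weakly, in the GHP topology, to the law of the CRT.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) implies convergence under $\widehat\P$, as well as convergence in law of the rescaled diameter. The dependence on $\eps$ in \eqref{eq:diam} is optimal, since it matches both tails of the diameter of the CRT. As far as we know, part (ii) is new even for constant weights on boxes and on non-transitive expanders of bounded degree.
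\end{remark}

The constant $\beta$ is determined by the local structure of the graph. Given a random spanning forest $\cF$ of a weighted graph and a vertex $z$, set
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_2(z)&=\sum_{y}w_{zy}\,\rP(z,y\text{ lie in different trees of }\cF),\\
\rho_3(z)&=\sum_{y,y'}w_{zy}w_{zy'}\,\rP(z,y,y'\text{ lie in three different trees of }\cF),
\end{aligned}
\end{equation}
where the sums run over neighbours of $z$.

\begin{theorem}\label{T:beta}
Suppose that the graphs $G_j$ in Theorem \ref{T:main}\,{\rm(ii)} converge in the Benjamini--Schramm sense to a random rooted graph $(G_\infty,o)$. Give $G_\infty$ i.i.d.\ weights with law $\mu$, and let $\cF$ be its wired spanning forest. Then
\[
\lim_{j\to\infty}\beta(G_j,\mu)=\frac{\E\rho_2(o)}{\sqrt{\E\rho_3(o)}}\in(0,\infty),
\]
where $\E$ averages over $(G_\infty,o)$ and the weights. In particular, boxes and tori of dimension $d\geq5$ have a common scaling constant $\beta(d,\mu)$.
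\end{theorem}

\subsection{Proof Strategy}

As in \cite{MSS23}, we use the fact that the edges of moderate weight form a highly supercritical percolation. We do not condition on the tree, however. We keep the weighted graph and run the random walk with a clock that ticks only on the giant cluster, a device known from the random conductance model \cite{Mat08,BBHK08}.

The first task is to carry \eqref{eq:HK} over to this walk, with a polylogarithmic loss. We cut the giant cluster into connected tiles. Effective resistances between large tiles are small, so an independent sprinkling of edges preserves the Dirichlet form, by matrix concentration. This is the mechanism behind spectral sparsification \cite{SS11}. The percolation estimates rest on ideas of Easo, Severo and Tassion \cite{EST25}.

The second task is to couple $\cT$ with the UST of a complete graph. From Peres and Revelle \cite{PR05} we take the decomposition of the walks in Wilson's algorithm into nearly independent segments, each of which plays the role of one vertex, and the use of an auxiliary root; see also \cite{Sch09,ABW25}. Our version needs no transitivity and follows $n^{\eta}$ branches with polynomially small errors. Once that many branches are known, a union bound controls the rest of the tree. The polynomial gain absorbs every logarithmic loss.

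The coupling produces a normalisation that depends on the weights. We show that it is concentrated, and that it is of order $\sqrt n$ exactly. The latter needs only a bound on the \emph{average} number of intersections of two walks, which we get by running the sprinkling argument on all scales.

\subsection{Outline}
Section \ref{S:prelim} sets up the random walk and states the coupling result, Theorem \ref{T:couple}. Section \ref{S:spec} shows that its hypotheses hold in a typical environment, and Section \ref{S:couple} proves it. Theorem \ref{T:main} is deduced in Section \ref{S:pf} and Theorem \ref{T:beta} in Section \ref{S:beta}. Section \ref{S:other} discusses examples and limitations. Appendix \ref{S:app} proves a bound on the number of cutsets.

\section{Preliminaries}\label{S:prelim}

Constants $c,C>0$ depend only on $\Delta,d,D,\mu$ and may change from line to line, and $n$ is assumed larger than such a constant. We write $a\lap b$ if $a\leq(\log n)^Cb$, and $a\approx b$ if $a\lap b\lap a$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-j})$ for every $j$. A probability is \emph{negligible} if it is at most $n^{-c}$ with $c=c(d)>0$. We fix
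\begin{equation}\label{eq:scales}
\begin{gathered}
\delta=\frac1{20}\Big(\frac12-\frac2d\Big),\qquad \eta=\frac{\delta}{100},\qquad k=\lceil n^\eta\rceil,\\
u=n^{1/2-10\delta},\qquad s=n^{1/2-5\delta},\qquad r=n^{1/2-\delta}.
\end{gathered}
\end{equation}
The set of edges with exactly one endpoint in $S\subseteq V$ is $\partial S$, and $\cE_G(f)=\sum_{xy\in E}(f(x)-f(y))^2$. We often identify a path with its vertex set, so that $|\cdot|$ counts distinct vertices. Chronological loop erasure is denoted by $\LE$. We use Wilson's algorithm \cite[Chapter 4]{LP16} freely.

\subsection{The time-changed walk and its rooted forest}

Fix $(G,w)$ and a non-empty set $\cC\subseteq V$, called the \emph{bulk}. The components of $G\setminus\cC$ are called \emph{holes}. Put $w(x)=\sum_yw_{xy}$. Our walk $X$ jumps from $x$ to $y$ with probability $w_{xy}/w(x)$. At $x\in\cC$ it waits an exponential time of rate $w(x)$, and it spends no time in the holes. We write $\rP$ and $\rE$ for probabilities and expectations in a fixed weighted graph.

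The path $X[t,t']$ consists of \emph{all} vertices visited during $[t,t']$, including those in holes. The position $X_t$ is taken right-continuous, so $X_0$ is the first bulk vertex visited. Then $(X_t)$ is a Markov chain on $\cC$ with a symmetric kernel $p_t$, the uniform stationary law $\pi$, and Dirichlet form on $\ell^2(\cC)$ given by
\[
\cE(f)=\min\Big\{\sum_{xy\in E}w_{xy}(F(x)-F(y))^2:\ F\in\R^V,\ F|_\cC=f\Big\}.
\]

For $q>0$, let $\zeta$ be an independent exponential time of rate $q$ and put $B=X[0,\zeta]$. We write $B^x$ for an independent copy started at $x$. Equivalently, join each bulk vertex to a new vertex $\dagger$ by an edge of weight $q$, and stop the walk just before it reaches $\dagger$. Let $g_q=(L_w+q\ind_\cC)^{-1}$, where $L_w$ is the weighted Laplacian. This matrix is symmetric, and $\sum_{y\in\cC}g_q(x,y)=1/q$. The mean number of visits of $B^x$ to $y$ is $g_q(x,y)(w(y)+q\ind_\cC(y))$, and for $y\in\cC$ the mean time spent there is $g_q(x,y)$. With $\capa_q(z)=1/g_q(z,z)$, we have
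\begin{equation}\label{eq:hit}
\rP(z\in B^x)=g_q(x,z)\capa_q(z),\qquad \rP_\pi(z\in B)=\frac{\capa_q(z)}{q|\cC|}\qquad(x,z\in V).
\end{equation}
By Dirichlet's principle, for $q\leq1$,
\begin{equation}\label{eq:chi}
\capa_q(z)\leq\chi(z):=\min_{S\ni z}\Big(|S|+\sum_{e\in\partial S}w_e\Big).
\end{equation}
Finally, a path $(x_0,\dots,x_m)$ with both ends in $\cC$ satisfies
\begin{equation}\label{eq:path}
|\cC|\,\rP_\pi\big(B=(x_0,\dots,x_m)\big)=\frac{q\prod_{i<m}w_{x_ix_{i+1}}}{\prod_{i\leq m}(w(x_i)+q\ind_\cC(x_i))}.
\end{equation}

Deleting $\dagger$ from the UST of the enlarged graph leaves a forest $\cF_q$, whose trees we root at the former neighbours of $\dagger$. Wilson's algorithm generates it from the walks $B^x$. The following comparison is a form of the one used in \cite{PR05}.

\begin{lemma}\label{L:sun}
Let $x_1,\dots,x_k$ be independent uniform vertices, independent of $\cF_q$. One can construct a UST $\cT$ of $(G,w)$, independent of $(x_i)$, with the following property: whenever the $x_i$ lie in one tree of $\cF_q$, they span the same subtree in $\cF_q$ and in $\cT$.
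\end{lemma}

\begin{proof}
For every acyclic $S\subseteq E$ we have $\rP(S\subseteq\cF_q)\leq\rP(S\subseteq\cT)$. To see this, contract the edges of $S$ one at a time and use Kirchhoff's formula and Rayleigh monotonicity. If $S$ is a tree that contains the $x_i$ and has no other leaves, then it is the spanned subtree exactly when its edges are present. So, given $(x_i)$, the sub-probability law of the spanned subtree of $\cF_q$ lies below the law of the spanned subtree of $\cT$.
\end{proof}

\subsection{The complete graph}

Let $\cU$ be the UST of the unweighted complete graph on $M$ vertices. With distances divided by $\sqrt M$ and the uniform measure, it converges to the CRT in the GHP topology \cite{Ald91,Ald93,LG05}. Let $y_1,y_2,\dots$ be independent uniform vertices, and let $\bar W_j$ be the subtree spanned by the first $j$ of them.

\begin{lemma}\label{L:complete}
For large $M$, $2\leq j\leq\sqrt M$ and $1\leq t\leq M^{1/4}$,
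\[
\rP\big(|\bar W_j|\leq j^{1/4}\sqrt M\big)\leq\frac{4}{\sqrt j},\qquad
\rP\Big(\frac{\diam(\cU)}{\sqrt M}\notin[1/t,t]\Big)\leq C\e^{-ct^2}.
\]
\end{lemma}

\begin{proof}
A given tree with $m$ vertices is contained in $\cU$ with probability $mM^{1-m}$. It follows that, if the current subtree has $m$ vertices, the next point adds at least $l$ vertices with probability $\prod_{i<l}(1-(m+i)/M)$. Hence $|\bar W_j|$ is distributed as the number of distinct values seen at the $(j-1)$-th repetition in an i.i.d.\ uniform sequence. Among the first $j^{1/4}\sqrt M+j$ terms, the mean number of repetitions is at most $2\sqrt j$. Markov's inequality gives the first bound.

The upper tail of the diameter is \cite[Theorem 1.2]{ADJ13}. For the lower tail, put $l=\lceil\sqrt M/t\rceil$ and consider the first $\lceil t^2\rceil$ branches. As long as each has added fewer than $l$ vertices, the next one adds at least $l$ with probability at least $(1-8t/\sqrt M)^l\geq\e^{-32}$.
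\end{proof}

\subsection{A coupling for regular networks}

Let $G$ have maximum degree at most $\Delta$, and let $\Lambda=(\log n)^{C_0}$ for a fixed constant $C_0$. We call $(G,w,\cC)$ \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item every hole has at most $\Lambda$ vertices;
\item $\chi(z)\leq\Lambda$ for all $z\in V$;
\item $p_t(x,x)-1/|\cC|\leq\Lambda t^{-d/2}$ for all $x\in\cC$ and $t>0$.
\end{enumerate}
Unless stated otherwise, the killing rate is $q=1/r$, and we omit the subscript $q$. A \emph{block} is the path $B$ under $\rP_\pi$. For independent blocks $B,B'$, define
\begin{equation}\label{eq:hk}
h=\rE|\LE(B)|,\qquad\kappa=\rP\big(\LE(B)\cap B'\neq\emptyset\big),\qquad M=\lfloor1/\kappa\rfloor.
\end{equation}
These will be estimated in terms of
\begin{equation}\label{eq:theta}
\begin{gathered}
\Xi=\frac1n\sum_{z\in V}\chi(z)^3,\qquad \theta_t=\frac1n\sum_{x,y\in\cC}g^t(x,y)^2,\\
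\text{where}\quad g^t(x,y)=\int_t^\infty\e^{-qt'}p_{t'}(x,y)\,dt'.
\end{gathered}
\end{equation}

\begin{theorem}\label{T:couple}
Let $(G,w,\cC)$ be regular, with $d>4$. Then $h\approx r$ and $M\approx n^{2\delta}$. Let $\cT$ be the UST of $(G,w)$, with $k$ independent uniform vertices $x_i$ spanning the subtree $W$. Let $\cU$ be the UST of the complete graph on $M$ vertices, with $k$ independent uniform vertices $y_i$ spanning $\bar W$. These two marked trees can be coupled so that, outside an event of negligible probability,
\[
\max_{i,j}\Big|\frac{d_\cT(x_i,x_j)}{h\sqrt M}-\frac{d_\cU(y_i,y_j)}{\sqrt M}\Big|,\qquad
\max_{x}\frac{d_\cT(x,W)}{h\sqrt M},\qquad\max_y\frac{d_\cU(y,\bar W)}{\sqrt M}
\]
are all at most $n^{-\eta/10}$.
\end{theorem}

\section{Spectral Bounds}\label{S:spec}

Here $G\in\cG(\Delta,d,D)$ with $d>4$, and the weights are i.i.d. We choose the bulk in Section \ref{S:bulk}, compare $\cE$ with $\cE_G$ in Section \ref{S:forms}, and deduce regularity and a bound on $\theta_t$ in Section \ref{S:heat}.

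\subsection{Bulk and holes}\label{S:bulk}

\begin{lemma}\label{L:avg}
For non-empty $S\subseteq V$ and $f\in\R^V$,
\[
\Big(\frac1{|S|}\sum_{x\in S}f(x)-\frac1n\sum_{x\in V}f(x)\Big)^2\leq C|S|^{-1/2}\cE_G(f).
\]
In particular $(f(x)-f(y))^2\leq C\cE_G(f)$ for all $x,y$, and $|\partial S|\geq c|S|^{1/2}$ if $|S|\leq n/2$.
\end{lemma}

\begin{proof}
The matrix $(p_t^G(x,y)-1/n)$ is positive semidefinite with norm at most one, and by \eqref{eq:HK} its entries are at most $Dt^{-d/2}$. Its quadratic form at $\ind_S/|S|$ is therefore at most $\min\{1/|S|,Dt^{-d/2}\}$. Integrate in $t$, splitting at $t=|S|^{1/2}$. This bounds the quadratic form of the pseudo-inverse of $L_G$ at the same vector by $C|S|^{-1/2}$, and Cauchy--Schwarz gives the inequality. For the two consequences, take $S$ to be a singleton, or $f=\ind_S$.
\end{proof}

A \emph{pocket} is a set $S$ with $1\leq|S|\leq n/2$ such that $S$ and $V\setminus S$ are both connected. The next lemma is a finite version of the cutset bound of \cite{EST25} for uniformly transient graphs. We prove it in Appendix \ref{S:app}.

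\begin{lemma}\label{L:count}
There is $C_1=C_1(\Delta,d,D)$ such that every vertex lies in at most $C_1^j$ pockets $S$ with $|\partial S|=j$.
\end{lemma}

Fix $\eps_0=\min\{1/(8\e C_1),1/(\e^2\Delta),1/9\}$, and choose $A\geq1$ with $\mu([1/A,A])\geq1-\eps_0^2$. Enlarging the probability space, we construct i.i.d.\ triples $(w_e,\omega_e,\omega'_e)$ such that
\begin{itemize}
\item $\omega$ and $\omega'$ are independent bond percolations with parameter $1-\eps_0$;
\item $w_e\geq1/A$ whenever $e$ is open in $\omega$ or in $\omega'$.
\end{itemize}
Let $K_z$ be the cluster of $z$ formed by the edges with $w_e>A$. There are at most $(\e\Delta)^j$ subtrees with $j$ vertices containing $z$, so $|K_z|$ has an exponential tail. Taking $S=K_z$ in \eqref{eq:chi} gives
\begin{equation}\label{eq:chitail}
\P(\chi(z)>j)\leq C\e^{-cj}.
\end{equation}

A pocket is \emph{sealed} if its whole boundary is $\omega$-closed. By Lemmas \ref{L:avg} and \ref{L:count},
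\begin{equation}\label{eq:seal}
\P(x\text{ lies in a sealed pocket with at least }j\text{ vertices})\leq\tfrac14\e^{-c\sqrt j}\qquad(j\geq1).
\end{equation}
The event $\Omega_0$ that no sealed pocket has more than $\log^4n$ vertices therefore holds w.o.p. From now on, $\cC$ is the set of vertices that lie in no sealed pocket.

\begin{lemma}\label{L:holes}
On $\Omega_0$, the set $\cC$ is an $\omega$-open cluster with $|\cC|\gap n$, and the holes are the maximal sealed pockets. If two configurations in $\Omega_0$ differ at one edge, their bulks differ in at most $2\log^4n$ vertices.
\end{lemma}

\begin{proof}
Let $S$ be the union of two sealed pockets that overlap or are adjacent. There are at most $2\Delta\log^4n$ components of $V\setminus S$. Each has a connected complement and a closed boundary, so it is either a sealed pocket or larger than $n/2$. They cannot all be sealed pockets, since their sizes add up to $n-|S|$. The complement of the large one is a sealed pocket containing $S$. Thus maximal sealed pockets are disjoint and non-adjacent. As $G$ is connected, $\cC$ is non-empty and they are its holes. Each hole touches $\cC$, so $|\cC|\gap n$.

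Suppose that $x$ and $y$ lie in different open clusters. Remove the cluster of $x$ and let $S$ be the component of $y$. Either $S$ or $V\setminus S$ is a sealed pocket, so $x$ and $y$ are not both in $\cC$. Since holes have closed boundaries, $\cC$ is an open cluster.

Finally, a pocket that becomes sealed when $e$ is closed contains an endpoint of $e$, and so it lies in the hole of that endpoint.
\end{proof}

On $\Omega_0$ we partition $E$ into \emph{cells}. A hole $H$ gives a cell consisting of the set $E_H$ of edges that touch $H$; its \emph{terminals} $U_H\subseteq\cC$ are the outer neighbours of $H$. An edge inside $\cC$ is a cell by itself, with empty interior $H$ and its two endpoints as terminals. We index both kinds of cell by $H$. A vertex is a terminal of at most $\Delta$ cells.

\subsection{Comparison of Dirichlet forms}\label{S:forms}

\begin{proposition}\label{P:forms}
Let $2\leq\ell\leq\log^4n$. On $\Omega_0$ there are a linear map $f\mapsto\tilde f$ from $\R^\cC$ to $\R^V$, with $\|\tilde f\|_1\lap\|f\|_1$, and a subspace of $\R^\cC$ of codimension $Z_\ell$ on which
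\begin{equation}\label{eq:forms}
\cE_G(\tilde f)+\|f-\tilde f\|_{\ell^2(\cC)}^2\leq C\ell^{29}\cE(f).
\end{equation}
Moreover $\E[Z_\ell;\Omega_0]\leq Cn\e^{-c\sqrt\ell}$.
\end{proposition}

\begin{proof}
Fix $\omega\in\Omega_0$, and let $\P'$ and $\E'$ refer to $\omega'$. For $f\in\R^\cC$ and a cell $H$, let $Q_H(f)$ be the minimum of $\sum(F(x)-F(y))^2$, summed over the $\omega'$-open edges $xy\in E_H$, among all extensions $F$ of $f$ to $H$. The quadratic forms $Q_H$ are independent, and
\begin{equation}\label{eq:QE}
\sum_HQ_H(f)\leq A\,\cE(f).
\end{equation}

\emph{Step 1: one cell.} Let $\osc_H(f)=\max_{U_H}f-\min_{U_H}f$. We claim that
\begin{equation}\label{eq:cell}
Q_H(f)\leq|E_H|\osc_H(f)^2,\qquad \E'Q_H(f)\geq\tfrac18|E_H|^{-3}\osc_H(f)^2.
\end{equation}
The first bound is clear. For the second, assume $\osc_H(f)>0$ and split $U_H$ into $U^-$ and $U^+$ at the largest gap between the values of $f$. This gap is at least $\osc_H(f)/|E_H|$. An open path from $U^-$ to $U^+$ in $E_H$ therefore forces $Q_H(f)\geq|E_H|^{-3}\osc_H(f)^2$.

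We find such a path by an argument from \cite{EST25}. Let $\phi^\pm(x)$ be the probability that $x$ is joined to $U^\pm$ by $\omega'$-open edges of $E_H$. If $x\in H$ is joined to neither set, its $\omega'$-cluster lies in $H$. Since $V\setminus H$ is connected, $x$ then lies in a pocket with $\omega'$-closed boundary. By \eqref{eq:seal}, applied to $\omega'$, we get $\phi^-+\phi^+\geq3/4$ on $H\cup U_H$. Along any path in $E_H$ from $U^-$ to $U^+$ there is thus an edge $xy$ with $\phi^-(x)\geq3/8$ and $\phi^+(y)\geq3/8$. By Harris' inequality, $U^-$ and $U^+$ are joined with probability at least $(3/8)^2(1-\eps_0)\geq1/8$. This proves \eqref{eq:cell}.

\emph{Step 2: tiles.} Let $m=\lceil C_2\ell^{12}\rceil$, with $C_2$ a large constant. By repeatedly cutting minimal subtrees with at least $m$ vertices off an $\omega$-open spanning tree of $\cC$, we partition $\cC$ into $\omega$-connected \emph{tiles} with between $m$ and $2\Delta m$ vertices. Let $f^\circ$ be obtained by averaging $f$ over each tile. Summing along paths inside the tiles gives
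\begin{equation}\label{eq:tile}
\|f-f^\circ\|_2^2\leq Cm^2\cE(f).
\end{equation}
For $f\in\R^\cC$, let $\bar f\in\R^V$ be its extension that is equal, on each hole, to the value at one fixed terminal. We define $\tilde f=\overline{f^\circ}$. The $\ell^1$ bound follows from the bound on the size of holes.

Call a cell \emph{small} if $|E_H|\leq\ell$, and \emph{large} otherwise. Let $\cV$ be the space of functions on $\cC$ that are constant on each tile and on the terminals of each large cell. Put $Q=\sum_{H\text{ small}}Q_H$ and $\bar Q=\E'Q$. By \eqref{eq:cell}, every $f\in\cV$ satisfies
\begin{equation}\label{eq:GQ}
\cE_G(\bar f)\leq\sum_{H\text{ small}}|E_H|\osc_H(f)^2\leq8\ell^4\bar Q(f).
\end{equation}
Each value of such an $f$ is the average of $\bar f$ over a set of at least $m$ vertices. So for a small cell, Lemma \ref{L:avg} gives
\begin{equation}\label{eq:lev}
Q_H(f)\leq C\ell m^{-1/2}\cE_G(\bar f)\leq C\ell^5m^{-1/2}\bar Q(f)\leq\bar Q(f)/\ell,
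\end{equation}
provided $C_2$ is large enough.

\emph{Step 3: concentration.} By \eqref{eq:GQ}, $\bar Q$ is an inner product on $\cV$ modulo constants. In an orthonormal basis, the forms $Q_H$ of small cells are independent matrices with $0\preceq\ell Q_H\preceq I$ and $\sum\E'Q_H=I$. Independent symmetric random matrices $Y_i$ satisfy $\E\tr\exp(\sum Y_i)\leq\tr\exp(\sum\log\E\e^{Y_i})$, see \cite[Lemma 3.4]{Tro12}. Since $\log\E'\e^{-\ell Q_H}\preceq-(1-\e^{-1})\ell\,\E'Q_H$, we obtain
\[
\E'\tr\e^{-\ell Q}\leq n\,\e^{-(1-\e^{-1})\ell}.
\]
The mean number of eigenvalues of $Q$ below $1/2$ is thus at most $n\e^{-\ell/8}$. Discarding their eigenvectors leaves a subspace $\cV'\subseteq\cV$ on which $\bar Q\leq2Q$.

Our subspace is $\{f:f^\circ\in\cV'\}$. Its codimension is at most the number of discarded eigenvectors plus $\sum_{H\text{ large}}|E_H|$, so \eqref{eq:seal} gives the bound on $\E[Z_\ell;\Omega_0]$. For $f$ in this subspace, \eqref{eq:GQ} and \eqref{eq:QE}--\eqref{eq:tile} give
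\[
\cE_G(\tilde f)\leq16\ell^4Q(f^\circ)\leq32\ell^4\big(Q(f)+Q(f-f^\circ)\big)\leq C\ell^4\big(\cE(f)+\ell\|f-f^\circ\|_2^2\big)\leq C\ell^{29}\cE(f).
\]
Together with \eqref{eq:tile}, this proves \eqref{eq:forms}.
\end{proof}

\subsection{Heat kernel and eigenvalues}\label{S:heat}

Let $\Omega$ be the event that $\Omega_0$ holds and $(G,w,\cC)$ is regular. Put $\upsilon=(d-4)/4$.

\begin{proposition}\label{P:regular}
For a suitable constant $C_0$, the event $\Omega$ holds w.o.p. Moreover, for $t\geq0$,
\begin{equation}\label{eq:thetat}
\E[\theta_t;\Omega_0]\leq C(1+t)^{-\upsilon}+n^{-2\delta}\e^{-2qt}.
\end{equation}
\end{proposition}

\begin{proof}
Conditions (R1) and (R2) follow from Lemma \ref{L:holes} and \eqref{eq:chitail}. For (R3) we use Nash's method. By the spectral theorem and \eqref{eq:HK}, every $F\in\R^V$ and $\tau>0$ satisfy
\[
\min_{a\in\R}\|F-a\|_2^2\leq\tau\cE_G(F)+D\tau^{-d/2}\|F\|_1^2.
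\]
For $\ell=\log^4n$ we have $Z_\ell=0$ w.o.p. Taking $F=\tilde f$, we find $1\leq\Lambda'\lap1$ such that
\[
\min_{a\in\R}\|f-a\|_2^2\leq\Lambda'\big(\tau\cE(f)+\tau^{-d/2}\|f\|_1^2\big)\qquad\text{for all }f\in\R^\cC,\ \tau\geq1.
\]
Apply this to $f=p_t(x,\cdot)$. The left side is $\phi(t):=p_{2t}(x,x)-1/|\cC|$, and by convexity $\cE(f)=-\phi'(t)/2\leq\phi(t/2)/t$. Put $t_0=2^d\Lambda'$ and $\tau=t/t_0$. Then, for $t\geq t_0$,
\[
t^{d/2}\phi(t)\leq2^{-d/2}(t/2)^{d/2}\phi(t/2)+\Lambda't_0^{d/2}.
\]
Since $\phi\leq1$ and $\phi$ decays exponentially, $\sup_tt^{d/2}\phi(t)\leq2\Lambda't_0^{d/2}$. This is (R3).

Next, let $\cN(\lambda)$ and $\cN_G(\lambda)$ count the eigenvalues in $(0,\lambda]$ of $\cE$ and $\cE_G$. Taking the trace in \eqref{eq:HK} at $t=1/\lambda$ gives $\cN_G(\lambda)\leq\e Dn\lambda^{d/2}$. Let $1/n\leq\lambda\leq\lambda_0$, with $\lambda_0$ a small constant, and take $\ell=\log^4(1/\lambda)$. Suppose that $f$ satisfies \eqref{eq:forms} and is a combination of eigenfunctions with eigenvalues at most $\lambda$. Then $\|\tilde f\|_2\geq\|f\|_2/2$ and $\cE_G(\tilde f)\leq C\ell^{29}\lambda\|\tilde f\|_2^2$. The min-max principle gives $\cN(\lambda)\leq Z_\ell+\cN_G(C\ell^{29}\lambda)$. Since $2+\upsilon<d/2$ and $\cN\leq n$, we conclude that
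\[
\E[\cN(\lambda);\Omega_0]\leq Cn\min\{\lambda^{2+\upsilon},1\}\qquad\text{for all }\lambda\geq1/n.
\]
Now $n\theta_t=\sum_i(\lambda_i+q)^{-2}\e^{-2(\lambda_i+q)t}$, summed over the eigenvalues of $\cE$. The zero eigenvalue contributes $r^2\e^{-2qt}$. In expectation, the interval $(0,q]$ contributes at most $Cnq^\upsilon\e^{-2qt}$, and $(\lambda,2\lambda]$ contributes at most $Cn\min\{\lambda^\upsilon,\lambda^{-2}\}\e^{-2\lambda t}$. Summing over $\lambda=2^jq$, $j\geq0$, gives \eqref{eq:thetat}.
\end{proof}

\section{Coupling with the Complete Graph}\label{S:couple}

In this section $(G,w,\cC)$ is a fixed regular network. We collect random walk estimates in Section \ref{S:rw}, construct cut times in Section \ref{S:cut}, and prove Theorem \ref{T:couple} in Section \ref{S:pfcouple}.

\subsection{Random walk estimates}\label{S:rw}

\begin{lemma}\label{L:rw}
We have $|\cC|\gap n$, and the following hold.
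\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If $X$ starts from $\pi$ or $\nu$, then $\rP(z\in X[t,t+t'])\lap t'/n$ for all $z\in V$, $t\geq0$, $t'\geq1$.
\item From any starting vertex, w.o.p.\ $|X[j,j+1]|\lap1$ for all integers $0\leq j\leq n$. Hence for $n^{-1/2}\leq q\leq1$ we have $|B|\lap1/q$ w.o.p., and $\rE|B|^2\lap q^{-2}$.
\item From any starting vertex and for $t\geq u/2$, the law of $X_t$ is within total variation distance $O(n^{-j})$ of $\pi$, for every $j$.
\item For $q\geq n^{-1/2}$ and $x\in V$, we have $\sum_{z\in\cC}g_q(x,z)^2\lap1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every hole touches $\cC$, so (R1) gives $|\cC|\gap n$.

(a) Using \eqref{eq:hit} with $q=1/t'$, we get
\begin{equation}\label{eq:hitt}
\rP_\pi(z\in X[0,t'])\leq\e\,t'\chi(z)/|\cC|.
\end{equation}
Under $\rP_\nu$, the walk starts in a given hole with probability at most $\Lambda/n$, and the law of $X_0$ has density $\lap1$ with respect to $\pi$. The claim follows.

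(b) For $q=1$, \eqref{eq:hit} gives $\rE|B^x\cap\cC|\leq\Lambda$. Every visited hole is adjacent to a visited bulk vertex, so $\max_x\rE_x|X[0,1]|\lap1$. Choose $m\lap1$ such that $\rP_x(|X[0,1]|>m)\leq1/2$ for all $x$. The strong Markov property gives $\rP_x(|X[0,1]|>jm)\leq2^{-j}$, and we take $j=\lceil\log^2n\rceil$.

(c) By (R3), the spectral gap $\lambda_1$ satisfies $\e^{-\lambda_1t}\leq n\Lambda t^{-d/2}$ for all $t$. Hence $\lambda_1\gap n^{-2/d}=n^{10\delta}/u$.

(d) For $x\in\cC$, the sum equals $\int_0^\infty t\e^{-qt}p_t(x,x)\,dt\lap1+q^{-2}/|\cC|\lap1$. For $x\notin\cC$, use $g_q(x,z)=\rE_xg_q(X_0,z)$ and Jensen's inequality.
\end{proof}

The next lemma uses the symmetry argument of Lyons, Peres and Schramm \cite{LPS03}. A similar second moment computation for transitive networks appears in \cite{Cai26}.

\begin{lemma}\label{L:hk}
With $\alpha=|\cC|/n$,
\[
\frac1{16\theta_0}\leq\frac{n\kappa}{r^2}\leq\frac{\Xi}{\alpha^2},\qquad
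\frac{\alpha^3}{256\,\theta_0^2\,\Xi}\leq\frac hr\leq\frac\Xi\alpha.
\]
In particular $h\approx r$ and $\kappa\approx r^2/n=n^{-2\delta}$.
\end{lemma}

\begin{proof}
The upper bounds follow from $\rP_\pi(z\in B)\leq r\chi(z)/|\cC|$ and $\chi\geq1$.

Let $B=X[0,\zeta]$ and $B'=X'[0,\zeta']$ be independent blocks, and let $I$ be the Lebesgue measure of $\{(t,t')\in[0,\zeta]\times[0,\zeta']:X_t=X'_{t'}\}$. The time $l_x$ that a block spends at $x\in\cC$ satisfies $\rE l_x=r/|\cC|$ and $\rE[l_xl_y]=2rg(x,y)/|\cC|$. Therefore
\[
\rE I=r^2/|\cC|,\qquad\rE I^2=4r^2n\theta_0/|\cC|^2.
\]
Call such a pair $(t,t')$ \emph{successful} if the first vertex of $\LE(X[0,t])$ that lies in $X'[t',\zeta']$ comes no later than the first that lies in $X[t,\zeta]$. That vertex then belongs to $\LE(B)\cap B'$. Given the two pasts, the two futures are i.i.d., so success has conditional probability at least $1/2$. The measure $I'\leq I$ of the successful pairs thus satisfies $\rE I'\geq\rE I/2$, and
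\[
\kappa\geq\rP(I'>0)\geq\frac{(\rE I)^2}{4\rE I^2}=\frac{r^2}{16n\theta_0}.
\]
Finally, $\kappa\leq\sum_z\rP_\pi(z\in\LE(B))\,r\chi(z)/|\cC|$. By Cauchy--Schwarz, $\kappa^2\leq h\,r^3n\Xi/|\cC|^3$, which gives the lower bound on $h$. The last assertion follows from (R2) and Lemma \ref{L:rw}.
\end{proof}

\subsection{Cut times}\label{S:cut}

A jump of $X$ at a time $t\geq u$ is a \emph{cut} if, during $[t-u,t+u]$, no vertex is visited both before and after that jump.

\begin{lemma}\label{L:cut}
From any starting vertex, w.o.p.\ there is a cut at some time in $[u,s-u]$.
\end{lemma}

\begin{proof}
We use a last-exit decomposition in the style of \cite{Law91}. In this proof the killing rate is $q=1/v$, where $v=n^{1/2-8\delta}$. Let $S$ be the number of jumps of $B$ that split it into two disjoint paths. Splitting \eqref{eq:path} at such a jump and reversing the first part gives
\[
\rE_\pi S=\frac v{|\cC|}\sum_{x\in V}\psi(x),\qquad\text{where }\ \psi(x)=\sum_yw_{xy}\rP(B^x\cap B^y=\emptyset).
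\]
Take independent killed walks $B,B'$ from $z\in\cC$, and consider the last visit of $B$ to $B'$, at a vertex $x$. After this visit, $B$ is either killed at once, or it jumps and then avoids the part of $B'$ that starts at the first visit to $x$. Summing over $x$ and over the visits of $B$ to $x$, we get
\[
1\leq\sum_{x\in V}g_q(z,x)\,\rP(x\in B')\big(q\ind_\cC(x)+\psi(x)\big)\leq\Lambda\sum_{x\in V}g_q(z,x)^2\big(q\ind_\cC(x)+\psi(x)\big).
\]
Sum over $z\in\cC$ and apply Lemma \ref{L:rw}(d). This yields $\sum_x\psi(x)\gap|\cC|$, so $\rE_\pi S\gap v$.

The jumps counted by $S$ leave distinct vertices. Hence the mean number of them in $[0,u]$ is $\lap u$, and by time reversal the same holds for $[\zeta-u,\zeta]$. The number $S'$ of those in $[u,\zeta-u]$ therefore has $\rE_\pi S'\gap v$ and $\rE_\pi(S')^2\leq\rE_\pi|B|^2\lap v^2$. So $\rP_\pi(S'>0)\gap1$. Put $v'=v\log^2n$. Since $\zeta\leq v'$ w.o.p., the stationary walk has a cut in $[u,v'-u]$ with probability $\gap1$.

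This last event depends only on the walk up to time $v'$. The interval $[0,s]$ contains $n^{2\delta}$ disjoint windows of length $u+v'$, and Lemma \ref{L:rw}(c) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:couple}}\label{S:pfcouple}

The orders of $h$ and $M$ are given by Lemma \ref{L:hk}. Put
\[
N_0=n^{\delta+3\eta},\qquad N=\lceil n^{\delta+4\eta}\rceil,\qquad\cI=\{1,\dots,k+1\}\times\{1,\dots,N\}.
\]
We order $\cI$ lexicographically, and note that $|\cI|\leq Cn^{\delta+5\eta}$.

Let $X^1,\dots,X^k$ be independent walks started at independent uniform vertices $x_1,\dots,x_k$, and let $X^{k+1}$ be an independent walk started from $\pi$. Give each walk independent \emph{marks} $0=t_{i,0}<t_{i,1}<\cdots$, whose gaps are i.i.d.\ exponential with mean $r$. Let $J_1,\dots,J_k$ be independent geometric variables on $\{1,2,\dots\}$ with mean $N_0$. For $i\leq k$ we kill $X^i$ at time $t_{i,J_i}$, which is exponential with rate $q_0=1/(N_0r)$. Wilson's algorithm with these $k$ walks generates the paths from $x_1,\dots,x_k$ to their roots in $\cF_{q_0}$. The extra walk is used only in Step 5.

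\medskip
\emph{Step 1: a good event.} For $a=(i,j)\in\cI$, define the \emph{core} $B_a=X^i[t_{i,j-1}+u,t_{i,j}]$. By Lemma \ref{L:rw}(c) and lack of memory, the cores are within total variation distance $C|\cI|u/r$ of i.i.d.\ blocks, and this distance is negligible. We claim that the following hold outside an event of negligible probability.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item Each $J_i$ is at most $N$. The first $N$ gaps of each walk lie in $[4s,r\log^2n]$. Each walk visits $\lap1$ vertices in each unit time interval up to time $n$.
\item At most $n^{11\eta}$ pairs of cores intersect, and no core intersects two others.
\item Every interval $I$ of $\cI$ satisfies $\big|\sum_{a\in I}(|\LE(B_a)|-h)\big|\leq n^{\delta/2+3\eta}r$.
\item Consider each $X^i$ up to time $t_{i,N}$. If a walk visits a vertex at a time $t$ within $2s$ of one of its marks, then no other walk visits that vertex, and the same walk does not visit it at any time $t'$ with $|t-t'|\geq u$.
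\item For all $(i,j)\in\cI$, the walk $X^i$ has a cut in $[t_{i,j-1}+s,t_{i,j-1}+2s]$ and a cut in $[t_{i,j}-s,t_{i,j}]$.
\end{enumerate}
For (G1), use Lemma \ref{L:rw}(b) and $|\cI|s/r\leq Cn^{-3\delta+5\eta}$. For (G2), a block meets a given set $S$ with probability $\lap|S|r/n$. So a block meets an independent block with probability $\lap n^{-2\delta}$, and it meets two independent blocks with probability $\lap n^{-4\delta}$. The relevant expectations are then $\lap|\cI|^2n^{-2\delta}\lap n^{10\eta}$ and $\lap|\cI|^3n^{-4\delta}\lap n^{15\eta-\delta}$. Property (G3) follows from Kolmogorov's inequality, since $\rE|B|^2\lap r^2$.

For (G4), condition on the marks. Take two unit time intervals, either on different walks or at distance at least $u/2$ on the same walk. By Lemma \ref{L:rw}(a)--(c), the corresponding paths meet with probability $\lap1/n$. The failure probability is thus $\lap|\cI|s\cdot|\cI|r/n\lap n^{-4\delta+10\eta}$. Finally, (G5) follows from Lemma \ref{L:cut}.

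\medskip
\emph{Step 2: labels.} Let $(\xi_a)_{a\in\cI}$ be i.i.d.\ uniform \emph{labels} in $\{1,\dots,M\}$. We use the following result \cite[Theorem 2]{AGG89}. Suppose that each indicator $I_\alpha$ in a finite family is independent of the collection of those outside a neighbourhood $\mathcal B_\alpha\ni\alpha$. Then the total variation distance from the family to independent Poisson variables with the same means is at most a universal constant times
\[
\sum_\alpha\sum_{\alpha'\in\mathcal B_\alpha}\rE I_\alpha\,\rE I_{\alpha'}+\sum_\alpha\sum_{\alpha'\in\mathcal B_\alpha\setminus\{\alpha\}}\rE[I_\alpha I_{\alpha'}].
\]
Apply this to the indicators of $\{\LE(B_a)\cap B_b\neq\emptyset\}$, $a<b$, for i.i.d.\ blocks, and to the indicators of $\{\xi_a=\xi_b\}$, $a<b$. Two pairs are neighbours if they share an index. In both cases the bound is $\lap|\cI|^3n^{-4\delta}$. The means $\kappa$ and $1/M$ differ by $\lap n^{-4\delta}$. We can therefore couple the labels with the walks and marks, independently of $(J_i)$, so that outside an event of negligible probability
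\begin{enumerate}[label=(G\arabic*),leftmargin=*,start=6]
\item for all $a<b$, we have $\xi_a=\xi_b$ if and only if $\LE(B_a)\cap B_b\neq\emptyset$.
\end{enumerate}

Extend the label sequences by independent labels if some $J_i$ exceeds $N$. Apart from repeated steps, $(\xi_{i,1},\dots,\xi_{i,J_i})$ is a killed random walk on the complete graph, started at the uniform vertex $y_i=\xi_{i,1}$. We run Wilson's algorithm with these $k$ sequences too. Outside an event of negligible probability,
\begin{enumerate}[label=(G\arabic*),leftmargin=*,start=7]
\item each of the sequences $2,\dots,k$ hits the tree already built before it is killed; the subtree $\bar W$ spanned by $y_1,\dots,y_k$ has more than $k^{1/4}\sqrt M$ vertices; and $\xi_{k+1,j}\in\bar W$ for some $j\leq k^{-1/8}\sqrt M$.
\end{enumerate}
Indeed, put $l=\lfloor n^{-\eta}\sqrt M\rfloor$. If the first branch has at most $l$ vertices, then either $J_1\leq l$, or one of the last $l$ steps landed among the first $l$ vertices of the current loop-erased path. This has probability at most $l/N_0+l^2/M\lap n^{-2\eta}$. Otherwise, each later sequence is killed before hitting the first branch with probability at most $M/(lN_0)\lap n^{-2\eta}$. A union bound gives the first assertion. By Lemma \ref{L:sun}, we may then take $\bar W$ to be the subtree spanned by the $y_i$ in $\cU$. The second assertion follows from Lemma \ref{L:complete}. The third follows from the second, as the labels $\xi_{k+1,j}$ are independent of $\bar W$.

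\medskip
\emph{Step 3: the two algorithms run in parallel.} Assume (G1)--(G7). For $a=(i,j)$, choose two cuts as in (G5), and let $\Gamma_a$ be the part of $X^i$ between them. Let $Y_a$ be the part of $X^i$ between $\Gamma_{(i,j-1)}$ and $\Gamma_a$, or before $\Gamma_a$ if $j=1$. We call the $Y_a$, and the remainder of $X^i[0,t_{i,N}]$ after $\Gamma_{(i,N)}$, \emph{connectors}. They are traversed within time $2s$ of a mark, so $|Y_a|\lap s$. Also $|\Gamma_a|\lap r$.

A connector is disjoint from all other connectors and from all the $\Gamma_a$. Indeed, visits to a common vertex by the same walk less than $u$ apart are excluded by the cut between them, and all other cases are excluded by (G4). A core $B_a$ consists of $\Gamma_a$ and parts of the two adjacent connectors, so $\LE(B_a)$ is the concatenation of their three loop erasures. Distinct cores of one walk are at least $u$ apart in time. Using (G4) again, we conclude that
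\begin{equation}\label{eq:core}
\LE(B_a)\cap B_b=\LE(\Gamma_a)\cap\Gamma_b\quad(a\neq b),\qquad\big||\LE(B_a)|-|\LE(\Gamma_a)|\big|\lap s.
\end{equation}
Call $a\neq b$ \emph{partners} if $\Gamma_a\cap\Gamma_b\neq\emptyset$. By (G2), each index has at most one partner. By (G6), indices with equal labels are partners.

Run both algorithms one index at a time. Processing $b$ means reading $\xi_b$ in one algorithm, and reading $Y_b$ and then $\Gamma_b$ in the other. A label is \emph{present} if it lies in the tree already built or on the current loop-erased path. If $\xi_b$ is not present when it is read, then $b$ becomes its \emph{carrier}, until the label is erased. If it is present with carrier $a$, we say that $b$ \emph{merges into} $a$. A carrier is \emph{plain} as long as nothing has merged into it.

We claim that, at every stage, the subgraph built in $G$ is obtained from the one built on the labels by replacing each present label, with carrier $a$, by a subtree $P_a$, and each edge by a single edge. Moreover:
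\begin{itemize}[leftmargin=*]
\item if $a$ is plain, then $P_a$ is the path $\LE(Y_a)$ followed by $\LE(\Gamma_a)$, and its only attachments are the edges by which the walk entered it and left it, at its two ends;
\item if $b$ has merged into $a$, then $P_a\subseteq Y_a\cup\Gamma_a\cup Y_b\cup\Gamma_b$.
\end{itemize}
We argue by induction. Reading $Y_b$ just appends $\LE(Y_b)$. The path $\Gamma_b$ can meet the present vertices only in $\Gamma_a$, where $a<b$ is the partner of $b$. Since $a$ has no other partner, it has not merged into anything, and nothing has merged into it. So either no vertex of $\Gamma_a$ is present, or $a$ is a plain carrier. By (G6) and \eqref{eq:core}, $\Gamma_b$ meets the present vertices if and only if $b$ merges into $a$. There are three cases.
\begin{enumerate}[leftmargin=*]
\item There is no merging. Then $\LE(\Gamma_b)$ is appended, and $b$ is a plain carrier.
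\item The index $b$ merges into $a$, which is on the current path. Both algorithms erase everything after $a$. The path $P_a$ is replaced by a path in $P_a\cup\Gamma_b$ from its first vertex to the last vertex of $\Gamma_b$.
\item The index $b$ merges into $a$, which is in the earlier tree. Both branches end here. We add to $P_a$ the loop erasure of $Y_b$ and of $\Gamma_b$ up to the hitting point.
\end{enumerate}
This proves the claim. Before it is killed, $X^1$ also traverses part of one more connector. That part is disjoint from everything else and has no effect on the subtree spanned by the $x_i$.

\medskip
\emph{Step 4: distances.} By (G7) and Step 3, the $x_i$ lie in one tree of $\cF_{q_0}$. By Lemma \ref{L:sun}, we may take the subtree that they span to be $W\subseteq\cT$. The vertex $x_i$ lies in the subtree that replaces $y_i$, and it is the first vertex of that subtree if the carrier is plain. Hence, for $i\neq j$, the path from $x_i$ to $x_j$ passes through exactly those $P_a$ whose labels lie on the path from $y_i$ to $y_j$, and it contains all of $P_a$ whenever $a$ is plain.

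At most $n^{11\eta}$ carriers are not plain, and each has $|P_a|\lap r$. Adjacent plain carriers are consecutive in $\cI$, so the plain carriers on the path form at most $n^{11\eta}+1$ intervals. By (G3) and \eqref{eq:core},
\[
|d_\cT(x_i,x_j)-h\,d_\cU(y_i,y_j)|\lap|\cI|s+n^{11\eta}\big(r+n^{\delta/2+3\eta}r\big)\lap n^{1/2-\delta/3}.
\]
Since $h\sqrt M\approx\sqrt n$, this proves the first of the three bounds.

\medskip
\emph{Step 5: the rest of the tree.} By (G7), some $b=(k+1,j)$ with $j\leq k^{-1/8}\sqrt M$ has its label in $\bar W$. The carrier $a$ of this label has $b$ as its only partner, so it is plain. By Step 4, $\LE(\Gamma_a)\subseteq W$. By (G6) and \eqref{eq:core}, the walk $X^{k+1}$ hits $W$ before time
\[
k^{-1/8}\sqrt M\,r\log^2n\leq t_*:=n^{1/2-\eta/9}.
\]
This walk is independent of the killed walks that generate $W$. By Markov's inequality, outside an event of negligible probability, the set $W$ satisfies $\rP_\pi(X[0,t_*]\cap W\neq\emptyset)\geq1/2$.

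Fix such a $W$. By Lemma \ref{L:rw}(c), a walk from any vertex hits $W$ within time $u+t_*$ with probability at least $1/3$. So w.o.p.\ it hits $W$ within time $2t_*\log^2n$, and by Lemma \ref{L:rw}(b) it visits $\lap t_*$ vertices before doing so. Given $W$, the path in $\cT$ from $x$ to $W$ is distributed as the loop erasure of this walk. A union bound over $x$ gives $\max_xd_\cT(x,W)\lap t_*$, which implies the second bound.

On the complete graph, a walk hits $\bar W$ within $(M/|\bar W|)\log^2n\leq k^{-1/4}\sqrt M\log^2n$ steps w.o.p. The third bound follows in the same way. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:pf}

We return to i.i.d.\ weights, with $\cC$ and $\Omega$ as in Section \ref{S:spec}. It remains to replace $h\sqrt M$ by a deterministic multiple of $\sqrt n$. Define
\begin{equation}\label{eq:beta}
\Sigma_2=|\cC|\,h\,\ind_\Omega,\qquad\Sigma_3=|\cC|^2\kappa\,\ind_\Omega,\qquad\beta=\beta(G,\mu)=\frac{\E\Sigma_2}{\sqrt{n\,\E\Sigma_3}}.
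\end{equation}
For the finitely many small graphs excluded by our convention on $n$, set $\beta=1$.

\begin{proposition}\label{P:conc}
Both $\E\Sigma_2/(rn)$ and $\E\Sigma_3/(r^2n)$ lie in $[c,C]$, and hence $\beta$ is bounded above and below by positive constants. Moreover, w.o.p.\ $\Omega$ holds and
\begin{equation}\label{eq:conc}
\Big|\frac{h\sqrt M}{\beta\sqrt n}-1\Big|\leq n^{-\delta/3}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:chitail}, \eqref{eq:seal} and \eqref{eq:thetat}, we have $\E\Xi\leq C$, $\E|V\setminus\cC|\leq n/4$ and $\E[\theta_0;\Omega]\leq C$. Lemma \ref{L:hk} gives $\Sigma_2\leq rn\Xi$ and $\Sigma_3\leq r^2n\Xi$, which proves the upper bounds. With probability at least $1/4$, the event $\Omega$ holds, $|\cC|\geq n/2$, and $\theta_0,\Xi\leq C$. On this event Lemma \ref{L:hk} gives matching lower bounds.

Let $\Sigma_i^{e}$ be the value of $\Sigma_i$ after the triple $(w_e,\omega_e,\omega_e')$ is resampled. Suppose that both environments lie in $\Omega$. Let $S$ consist of the endpoints of $e$ and the symmetric difference of the two bulks, so that $|S|\lap1$ by Lemma \ref{L:holes}. The weight \eqref{eq:path} of a path that avoids $S$ is the same in both environments. Now $\Sigma_2$ is a sum over paths, and $\Sigma_3$ a sum over pairs of paths, with these weights. In either environment, \eqref{eq:hit} and Lemma \ref{L:rw}(b) bound the terms that meet $S$ by
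\[
|\cC|\,\rE_\pi\big[|B|;B\cap S\neq\emptyset\big]\lap r^2
\qquad\text{and}\qquad
2|\cC|^2\,\rP\big(B\cap S\neq\emptyset,\ B\cap B'\neq\emptyset\big)\lap r^3,
\]
respectively. Thus $|\Sigma_i-\Sigma_i^e|\lap r^i$ w.o.p.\ for $i=2,3$, and always $0\leq\Sigma_i\leq n^2$.

For fixed $p\geq2$, apply the inequalities of Burkholder and Minkowski to the martingale that reveals the edges one at a time. They give
\[
\|\Sigma_i-\E\Sigma_i\|_p\leq C_p\Big(\sum_{e\in E}\|\Sigma_i-\Sigma_i^e\|_p^2\Big)^{1/2}\lap C_p'\sqrt n\,r^i=C'_p\,n^{-\delta}\,r^{i-1}n.
\]
As $p$ is arbitrary, $|\Sigma_i/\E\Sigma_i-1|\leq n^{-\delta/2}$ w.o.p. On $\Omega$ we have $h\sqrt M=(1+O(\kappa))\Sigma_2/\sqrt{\Sigma_3}$, and \eqref{eq:conc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Fix an environment in $\Omega$ that satisfies \eqref{eq:conc}. The diameter of $W$ is $\max_{i,j}d_\cT(x_i,x_j)$, and likewise for $\bar W$. So Theorem \ref{T:couple} gives, outside an event of negligible probability,
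\[
\Big|\frac{\diam(\cT)}{h\sqrt M}-\frac{\diam(\cU)}{\sqrt M}\Big|\leq3n^{-\eta/10}.
\]
Choose $\gamma=\gamma(d)$ so that, for large $n$, the exceptional probabilities add up to at most $n^{-\gamma}/2$. Lemma \ref{L:complete}, with $t=C\sqrt{\log(2/\eps)}$, then gives \eqref{eq:diam}. For bounded $n$ it suffices to adjust $c_1$ and $c_2$.

(ii) By the Borel--Cantelli lemma, almost surely $\Omega$ and \eqref{eq:conc} hold for all large $j$. Fix such a sequence of environments and use the coupling of Theorem \ref{T:couple}. Divide distances in $\cT$ by $h\sqrt M$ and distances in $\cU$ by $\sqrt M$. Since $M\to\infty$, the tree $\cU$ converges to the CRT. It is enough to show that the GHP distance between $\cT$ and $\cU$ tends to zero in probability. Below, $o(1)$ is meant in probability.

Fix $\eps>0$. The CRT is compact and its mass measure has full support. Hence there is $k_0$ such that, for large $M$, the points $y_1,\dots,y_{k_0}$ form an $\eps$-net of $\cU$ with probability at least $1-\eps$. Every vertex of $\cT$ is within $o(1)$ of a vertex $z$ on the path between some $x_i$ and $x_{i'}$. For such $z$,
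\[
d(z,x_l)=\max\{d(x_i,x_l)-d(x_i,z),\ d(x_{i'},x_l)-d(x_{i'},z)\},
\]
and the same identity holds in $\cU$. So there is a vertex $z'$ between $y_i$ and $y_{i'}$ with $d(z,x_l)=d(z',y_l)+o(1)$, uniformly in $l$ and $z$. Thus $x_1,\dots,x_{k_0}$ form a $2\eps$-net of $\cT$ with probability at least $1-2\eps$, for large $j$.

Partition $\cT$ into the $k_0$ Voronoi cells of this net. Given $\cT$ and the net, the remaining $x_i$ are i.i.d.\ with law $\nu$. Since $k\to\infty$, the empirical measure of $x_1,\dots,x_k$ gives each cell its $\nu$-mass up to $o(1)$. The cells have diameter at most $4\eps$. Hence $\cT$ is within GHP distance $4\eps+o(1)$ of the set $\{x_1,\dots,x_k\}$ with its empirical measure. The same holds for $\cU$ and the $y_i$. The two sampled spaces are at GHP distance $o(1)$, because their distance matrices differ by $o(1)$. As $\eps$ is arbitrary, the proof is complete.
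\end{proof}

\section{The Scaling Constant}\label{S:beta}

We now prove Theorem \ref{T:beta}. We first express $\beta$ through the forest $\cF_q$, with $q=1/r$, and then show that the resulting expression is local. Write $\rho_i^q$ for the quantities \eqref{eq:rho} of $\cF_q$.

\begin{lemma}\label{L:swap}
On $\Omega$ we have $\rho_2^q(z)\leq\chi(z)$, $\rho_3^q(z)\leq\chi(z)^2$, and
\[
q\Sigma_2=q|\cC|+\sum_{z\in V}\rho_2^q(z),\qquad0\leq q^2\Sigma_3-\sum_{z\in V}\rho_3^q(z)\leq2q^2\Sigma_2.
\]
\end{lemma}

\begin{proof}
Start Wilson's algorithm at $z$. A later walk that creates a new tree must avoid $z$. Since $\sum_yw_{zy}\rP(z\notin B^y)\leq\capa(z)$, the first two bounds follow.

By Wilson's algorithm, $\Sigma_2-|\cC|$ is the expected sum over $x\in\cC$ of the distance from $x$ to its root, and $\Sigma_3=\sum_{x,x'\in\cC}\rP(x,x'\text{ lie in the same tree})$. A rooted forest has probability proportional to $q^{\#\text{roots}}\prod_ew_e$, provided its roots lie in $\cC$.

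Take a forest, a vertex $x\in\cC$, and an oriented edge $(y,z)$ on the path from $x$ to its root. Delete this edge and make $x$ a root. This is a bijection onto the pairs formed by a forest and an oriented edge $(y,z)$ between different trees, and it multiplies the weight by $q/w_{zy}$. This proves the identity for $\Sigma_2$.

In $\Sigma_3$, the pairs for which one vertex lies on the path from the other to the root contribute at most $2\Sigma_2$. For any other pair in the same tree, the two paths first meet at a vertex $z$, which they enter through distinct edges $yz$ and $y'z$. Delete these edges and make $x$ and $x'$ roots. This is a bijection onto the configurations with $z,y,y'$ in three different trees, and it multiplies the weight by $q^2/(w_{zy}w_{zy'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:beta}]
Let $o$ be a uniform vertex of $G=G_j$, and include it in the expectation $\E$. By \eqref{eq:beta}, Proposition \ref{P:conc} and Lemma \ref{L:swap}, it suffices to prove that $\E[\rho_i^q(o);\Omega]$ converges to the corresponding expectation for the wired spanning forest of $G_\infty$, for $i=2,3$.

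\emph{Step 1: reduction.} Let $\iota$ be the indicator that all edges at $o$ have weight at most $\Theta$. By Lemma \ref{L:swap} and \eqref{eq:chitail}, $\E[\rho_i^q(o)(1-\iota);\Omega]\to0$ as $\Theta\to\infty$, uniformly in $j$. By monotone convergence in $G_\infty$, we may therefore fix $\Theta$ and multiply $\rho_i$ by $\iota$ throughout. All quantities are then bounded.

Identify all vertices outside the ball of radius $R$ around $o$, take the UST, and delete the identified vertex. Call the resulting forest $\cF^R$, and its quantities $\rho_i^R$. For fixed $R$, the mean of $\iota\rho_i^R(o)$ in $G_j$ converges to its mean in $G_\infty$. In $G_\infty$, the forests $\cF^R$ increase stochastically to the wired spanning forest \cite[Chapter 10]{LP16}. The event that two of the given vertices are connected is an increasing union of increasing local events, so its probability converges as $R\to\infty$. It remains to prove that
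\begin{equation}\label{eq:local}
\lim_{R\to\infty}\limsup_{j\to\infty}\big|\E[\iota\rho_i^q(o)-\iota\rho_i^R(o);\Omega]\big|=0.
\end{equation}

Let $z_1=o$, and let $z_2,z_3$ be independent uniform neighbours of $o$. Run independent walks $X^a$ from $z_a$, $a=1,2,3$, with independent killing times $\zeta_a$ of rate $q$. Let $\tau_a$ be the time at which $X^a$ leaves the ball. Write $\Q$ for the joint law of $o$, the environment and the walks; all events below are intersected with $\Omega$. We will choose $T_1$, then $T_2>T_1$, and then any large $R$, so that for large $j$ the following hold with $\Q$-probability as close to one as we like:
\begin{enumerate}[label=(\alph*)]
\item $X^a[T_1,\zeta_a]\cap X^b[0,\zeta_b]=\emptyset$ for all $a\neq b$;
\item $X^a[0,T_1]\cap X^a[T_2,\zeta_a]=\emptyset$ for all $a$;
\item $T_2<\tau_a<\zeta_a$ for all $a$.
\end{enumerate}
These imply \eqref{eq:local}. Indeed, the three vertices lie in different trees of $\cF_q$ exactly when $\LE(X^a[0,\zeta_a])\cap X^b[0,\zeta_b]=\emptyset$ for all $a<b$. The same criterion holds for $\cF^R$, with the walks stopped just before leaving the ball, and similarly for two vertices. By (a), a vertex common to two walks is visited only before time $T_1$. Such a vertex survives in the loop erasure of $X^a$ if and only if it lies on $\LE(X^a[0,T_1])$ and none of its predecessors on that path is visited later. By (b), this is decided by time $T_2$. So the two criteria agree.

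\emph{Step 2: proof of {\rm(a)}.} For $y\in\cC$, let $\sigma(y)$ be the maximum of $\chi(y)$ and of $|E_H|$ over the cells with terminal $y$. By \eqref{eq:chitail} and \eqref{eq:seal},
\[
\P(\Omega,\ y\in\cC,\ \sigma(y)>\ell)\leq C\e^{-c\sqrt\ell}.
\]
Let $z_a'=X^a_0$ be the first bulk vertex of $X^a$. Given the environment, $z_a'=y$ with probability at most $C\sigma(y)/n$.

For $t\geq T_1\geq3$, put $\ell_t=\log^4t$, and call $y\in\cC$ \emph{bad} if $\sigma(y)>\ell_t$. The vertex $z_a'$ is bad with $\Q$-probability at most $C/t$. By \eqref{eq:hitt}, the probability that $z_a'$ is not bad but $X^a[0,2t]$ contains a bad vertex is at most
\[
\frac{C\ell_tt}{n}\sum_y\E[\chi(y);\Omega,\ y\text{ is bad}]\leq\frac Ct.
\]

If (a) fails, then for some $t=2^mT_1$ and some $a\neq b$, the walk $X^a$ during $[t,2t]$ meets $X^b[0,2t]$ before either is killed. Holes are left instantly. So, during these time intervals, the two walks visit bulk vertices $y$ and $y'$ that are equal or are terminals of the same cell. Suppose that neither walk has visited a bad vertex by time $2t$. Each admissible $y$ is paired with at most $C\ell_t$ vertices $y'$, and vice versa. By \eqref{eq:hit}, given the environment, $z_a'$ and $z_b'$, the probability of this scenario is at most
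\[
\sum_{y,y'}\chi(y)\chi(y')\,g^t(z_a',y)\,g^0(z_b',y')\leq C\ell_t^3\,\|g^t(z_a',\cdot)\|_2\,\|g^0(z_b',\cdot)\|_2.
\]
On the event that $z_a'$ is not bad, the mean of $\|g^t(z_a',\cdot)\|_2^2$ is at most $C\ell_t\E[\theta_t;\Omega]$, and similarly for $z_b'$. By Cauchy--Schwarz and \eqref{eq:thetat}, the $\Q$-probability of failure at scale $t$ is at most
\[
C/t+C\ell_t^4\big(t^{-\upsilon/2}+n^{-\delta}\e^{-qt}\big).
\]
The sum over $t=2^mT_1$ tends to zero if we let $n\to\infty$ and then $T_1\to\infty$.

\emph{Step 3: proof of {\rm(b)} and {\rm(c)}.} Tightness here refers to $\Q$ and is uniform in $j$. The variable $\sigma(z_a')$ is tight. By \eqref{eq:hitt}, so is $|X^a[0,T]|$ for each fixed $T$. Hence, with probability close to one, $X^a[0,T_1]$ lies in a ball around $o$ of fixed radius.

To visit this ball during $[T_2,\zeta_a]$, the walk must visit a bulk vertex $y$ that lies in the ball or is a terminal of a hole meeting the ball. The sum of $\chi(y)$ over these $y$ is tight. The conditional probability of such a visit is at most this sum times $\|g^{T_2}(z_a',\cdot)\|_2$. By \eqref{eq:thetat}, that norm is small in probability when $T_2$ and $n$ are large. This gives (b).

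Tightness of $|X^a[0,T_2]|$ gives $\tau_a>T_2$ for large $R$. For fixed $R$, the time $\tau_a$ is at most the exit time of the walk that waits at every vertex, holes included. That exit time depends on a bounded number of weights, so it is tight. Since $\zeta_a$ has mean $r\to\infty$, we obtain (c).
\end{proof}

\section{Other Graphs and Limitations}\label{S:other}

\subsection{Graphs satisfying \eqref{eq:HK}}

Let $G$ have maximum degree $\Delta$.

If $|\partial S|\geq b|S|$ whenever $|S|\leq n/2$, then Cheeger's inequality gives $p_t^G(x,x)-1/n\leq\e^{-b^2t/(2\Delta)}$. So expanders satisfy \eqref{eq:HK} for every $d$.

On a path or a cycle with $L$ vertices, the spectral decomposition gives $p^G_t(x,x)-1/L\leq Ct^{-1/2}\e^{-t/L^2}$. Multiplying $d$ such kernels gives \eqref{eq:HK} for boxes and tori in dimension $d$.

More generally, suppose that $|\partial S|\geq b|S|^{1-1/d}$ whenever $|S|\leq n/2$. This implies a Nash inequality, and hence \eqref{eq:HK} with $D=D(\Delta,b,d)$; see \cite[Sections 2.3 and 3.3]{SC97}. For $d>4$, this is the class proposed in \cite[Section 6.2]{MSS23}.

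\subsection{Limitations}

Neither hypothesis of Theorem \ref{T:main} can be dropped. The four-dimensional torus satisfies \eqref{eq:HK} with $d=4$, and with constant weights its UST has typical distances of order $n^{1/2}(\log n)^{1/6}$ \cite{Sch09}. The complete graph satisfies \eqref{eq:HK} for every $d$ but has unbounded degrees, and for very heavy-tailed $\mu$ its UST has diameter of order $n^{1/3}$ \cite[Section 6.1]{MSS23}.

We do not treat the borderline between $d=4$ and $d>4$. For constant weights, the conditions of \cite{MNS21} allow return probabilities such as $t^{-2}(\log t)^{-2}$. The factor $\ell^{29}$ in Proposition \ref{P:forms} is too large to preserve a condition of that kind. We also prove nothing about random weights on the four-dimensional torus.

\appendix
\section{Proof of Lemma \ref{L:count}}\label{S:app}

The first two steps adapt arguments of \cite{EST25}. We combine them with a count of spanning trees. Write $\tau(\cdot)$ for the total weight of the spanning trees of a network, and $L_S$ for the principal submatrix of $L_G$ indexed by $S$, with $\det L_\emptyset=1$. Fix a pocket $S$ with $|\partial S|=j$. Let $U\subseteq S$ and $U'\subseteq V\setminus S$ be the sets of endpoints of $\partial S$.

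\emph{Step 1.} Split $U$ into non-empty sets $U_0$ and $U_1$. We claim that the effective conductance between them in the induced graph $G[S]$ is at least a constant $c_*\in(0,1)$. Let $f$ be the voltage in $G[S]$ that equals $i$ on $U_i$, so that this conductance is the energy of $f$. Suppose that the energy is at most $1/9$. Then $f$ changes by at most $1/3$ along each edge, and since $S$ is connected, $f(z)\in[1/3,2/3]$ for some $z$. The function $\min\{f,1-f\}$ vanishes on $U$. Its extension by zero to $V$ has no more energy than $f$, and is at least $1/3$ at $z$. By Lemma \ref{L:avg}, this energy is at least $c$.

\emph{Step 2.} Let $G_U$ be the network on $U$ whose Laplacian is the Schur complement of the Laplacian of $G[S]$. By Step 1, every cut of $G_U$ has weight at least $c_*$. If a spanning forest of $G_U$ has $i\geq2$ components, the edges between different components therefore have total weight at least $ic_*/2$. Building a spanning tree edge by edge, we get
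\[
(|U|-1)!\,\tau(G_U)\geq|U|!\,(c_*/2)^{|U|-1}.
\]
By the matrix-tree theorem,
\[
\tau(G[S])=\tau(G_U)\det L_{S\setminus U}\geq(c_*/2)^j\det L_{S\setminus U}.
\]
The same bound holds for $V\setminus S$ and $U'$.

\emph{Step 3.} No edge joins $S\setminus U$ to $V\setminus(S\cup U')$. The matrix-tree theorem and the Hadamard--Fischer inequality thus give
\[
\tau(G)\leq\Delta^{2j}\det L_{S\setminus U}\,\det L_{V\setminus(S\cup U')}.
\]
So the UST of the unweighted graph $G$ contains exactly one edge of $\partial S$ with probability
\[
\frac{j\,\tau(G[S])\,\tau(G[V\setminus S])}{\tau(G)}\geq\Big(\frac{c_*}{2\Delta}\Big)^{2j}.
\]
Now fix a vertex $x$ and a spanning tree. The pockets that contain $x$ and have exactly one tree edge in their boundary are nested. By Lemma \ref{L:avg}, those with $|\partial S|=j$ have at most $Cj^2$ vertices, so there are at most $Cj^2$ of them. Taking expectations, $x$ lies in at most $Cj^2(2\Delta/c_*)^{2j}\leq C_1^j$ pockets with $|\partial S|=j$. \qed

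\end{document}
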